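# NLO impact factor for any number of jets and photons in $e+A$ DIS at small $x$

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the next-to-leading order (NLO) impact factor for an arbitrary final state of jets and isolated photons in electron-nucleus deeply inelastic scattering (DIS) at small $x$. The result holds in the Color Glass Condensate (CGC) effective theory to all orders in the shock wave field, at finite $N_c$, and for any infrared safe jet definition, with no expansion in the jet radius. Its main ingredient is an expansion of the virtual photon wave function in outgoing scattering states. This reduces the virtual corrections to ordinary one-loop amplitudes of the vacuum theory and to integrals over tree amplitudes. At every multiplicity we show that the ultraviolet, collinear and soft divergences cancel and that the rapidity logarithm is generated by the JIMWLK Hamiltonian. We give the finite remainder in four dimensions. Special cases are the NLO impact factor for trijets and the complete one for photon+dijet production. The latter contains closed quark loops and four-quark states that are missing from the existing computation. As a check, we recover the known one-loop wave function of a longitudinal photon.

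## I. Introduction

The steep rise of the gluon density seen at HERA cannot continue indefinitely as Bjorken $x$ decreases. Gluons are expected to saturate below a momentum scale that grows with energy and with the size of the nucleus [1]. When this scale is large, the regime is described at weak coupling by the CGC effective theory [2]. The target is a classical shock wave, partons that cross it acquire Wilson lines, and the distribution $W$ of its color sources obeys the JIMWLK equation [3].

Tests of this picture at an Electron-Ion Collider require predictions beyond leading order (LO). The evolution equation is universal and is known at NLO [4]. Impact factors depend on the process and have been computed one at a time. NLO results exist for inclusive DIS [5,6], for diffraction [7], and for dijets and dihadrons [8], including the back-to-back limit [9]. Three-jet production is known at LO [10]. For a dilute target there is a framework for general NLO impact factors [11], but it is restricted to single gluon exchange.

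To our knowledge, the only NLO computation with multiple scattering and more than two measured particles is that of Roy and Venugopalan for photon+dijet production [12]. It identifies the jets with the quark and the antiquark, uses the small cone approximation, and does not impose photon isolation. Several of its finite terms are not displayed. Its graphs contain a single open quark line that crosses the shock wave twice.

In this paper we obtain the NLO impact factor for all multiplicities at once. For any infrared safe observable built from $N\ge2$ jets and $m\ge0$ isolated photons, we show that

$$
\langle\sigma\rangle=\int[\mathcal D\rho_A]\,W_{z_f}[\rho_A]\,\big(\sigma_0+\sigma_{\rm imp}(z_f)\big)
\tag{1}
$$

through relative order $\alpha_s$. Here $\sigma_0$ is the LO cross-section in a fixed background, $z_f$ is the rapidity factorization scale, and $\sigma_{\rm imp}$ is the finite expression in Eq. (52). This extends the result of Ref. [12] to any final state and removes the restrictions just listed. For photon+dijet production it also supplies contributions of the same order that were left out there.

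The obstacle at high multiplicity is the one-loop light-front wave function of the photon. We avoid computing it. Its projection on an outgoing scattering state is an $e^+e^-$ annihilation amplitude divided by one energy denominator, and this relation can be inverted order by order. The only loops that remain are on-shell decay amplitudes and collinear splitting amplitudes, which do not depend on the shock wave.

Several of the ideas that we use are old. Expanding the photon in hadronic states goes back to Gribov [13], and the light-front treatment of scattering in an external field to Bjorken, Kogut and Soper [14]. Other relations between light-front wave functions and vacuum amplitudes are studied in Ref. [15]. Our treatment of slow gluons builds on the wave function derivation of JIMWLK evolution [16]. Our subtractions follow the logic of Ref. [17].

We work with massless quarks, at $Q^2>0$, in the eikonal approximation and at lowest order in the electromagnetic coupling. The derivation is diagrammatic, and we do not evaluate the result numerically.

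The paper is organized as follows. Section II defines the amplitudes and observables. Section III outlines the NLO computation and collects the identities that it needs. Real emissions are treated in Sec. IV and virtual graphs in Sec. V. Section VI combines them, and Sec. VII identifies the rapidity logarithm. Section VIII specializes to photon+dijet and trijet production, and Sec. IX states the final result. Conventions, integrals and an analytic check are in Appendices A to C.

## II. General definitions and the LO amplitude

We use the kinematics of Ref. [12]. The field of the nucleus is localized at $x^-=0$, and the virtual photon has momentum $q=(-Q^2/2q^-,q^-,0_\perp)$. We choose the gauge $A^-=0$ and use $x^-$ as time. For a particle with transverse momentum $p_i$ we define

$$
z_i=\frac{p_i^-}{q^-},\qquad v_i=\frac{p_i}{z_i},\qquad E_i=\frac{p_i^2}{z_i},\qquad d\Gamma_i=\frac{dz_i\,d^dp_i}{2z_i(2\pi)^{d+1}} .
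\tag{2}
$$

The invariant mass of a pair is $s_{ij}=z_iz_jv_{ij}^2$, with $v_{ij}=v_i-v_j$. The light-front Hamiltonian [18] is $H=H_0+H_{\rm int}$, normalized so that $H_0$ has eigenvalues $\sum_iE_i$.

Transverse integrals are continued to $d=2-2\epsilon$ dimensions, and the coupling is renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$. Every gluon line, propagating or instantaneous, is restricted to $|z|>z_0$. We first let $z_0\to0$ at fixed $\epsilon<0$, keeping $\ln z_0$, and then let $\epsilon\to0$.

The shock wave acts as an operator $S$. It multiplies a quark, antiquark or gluon at position $x_a$ by the Wilson line $\tilde U(x_a)$, $\tilde U^\dagger(x_a)$ or $U(x_a)$, and leaves photons unchanged. We compute in a fixed background for which $\tilde U-1$ is smooth and has compact support, and average over backgrounds at the end.

Let $\mathcal J$ be the current $e\,\varepsilon_\mu J^\mu$, carrying the minus and transverse momentum of the photon. The vector $\varepsilon$ is any combination of the transverse polarizations and the longitudinal one, for which $\varepsilon\cdot J=QJ^-/q^-$. The lepton tensor is a sum of terms $\varepsilon_\mu\varepsilon^*_\nu$, so it suffices to treat a fixed $\varepsilon$. After removing the delta function for minus momentum, the photon wave function and the amplitude for a final state $X$ are, up to a phase [14],

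$$
\psi=(H+Q^2)^{-1}\mathcal J|0\rangle,\qquad \mathcal M(X)=\langle X\,{\rm out}|(S-1)|\psi\rangle .
\tag{3}
$$

The cross-section for an observable $O$ is

$$
\sigma=\int d\Phi_X\,|\mathcal M(X)|^2\,O(X),\qquad d\Phi_X=4\pi\,\delta\Big(1-\sum_iz_i\Big)\prod_id\Gamma_i .
\tag{4}
$$

Sums over species, colors and helicities, and factors for identical particles, are understood.

The function $O$ is bounded and piecewise smooth. It selects $m$ photons and $N$ jets that have bounded momenta, lie in a finite rapidity window, and are separated from each other. A state of $N$ partons and $m$ photons that passes these cuts is called resolved. Infrared safety means that $O$ reduces to its value on the remaining particles when two partons become collinear, or when one parton has $z\to0$. Such a parton is either soft or outside the rapidity window. Photons are isolated with a smooth cone [19], so $O$ vanishes when a parton is collinear to a photon. Fixed cones are treated in Sec. VI.

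Propagation from the shock wave to the detector is described by the operator $A$,

$$
(A\Phi)(X)=\langle X\,{\rm out}|\Phi\rangle=\langle X|\sum_{r\ge0}\Big[H_{\rm int}\frac1{E_X-H_0+i0}\Big]^r|\Phi\rangle .
\tag{5}
$$

After the sum over time orderings, each graph is the product of its connected components. Since all fractions are positive, each component has $n_{\rm in}\ge1$ incoming particles. A component with $\ell$ loops carries $n_{\rm out}-n_{\rm in}+2(n_{\rm in}-1+\ell)$ powers of the couplings. We therefore expand $A=A_0+A_1+\dots$ according to the sum of $n_{\rm in}-1+\ell$ over components. Subscripts on other amplitudes also count loops.

In $A_0$ every component is a tree with one incoming particle. Such a tree is the timelike splitting amplitude ${\rm Sp}_0(c\to J)$ of a parent $c$ into a set $J$ [20], with ${\rm Sp}_0(c\to c)=1$. Hence

$$
(A_0\Phi)(X)=\sum_{X=J_1\cup\dots\cup J_n}\ \prod_{r=1}^n{\rm Sp}_0(c_r\to J_r)\ \Phi(c_1,\dots,c_n),
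\tag{6}
$$

where $c_r$ carries the total minus and transverse momentum of $J_r$. The LO amplitude is

$$
\mathcal M_0=A_0(S-1)\psi_0 .
\tag{7}
$$

The tree wave function $\psi_0$ is a color singlet. Its denominators are at least $Q^2$, so it has no collinear singularities. We label partons at the shock wave by $a,b,c$ and outgoing partons by $i,j$.

## III. Outline of the NLO computation

### A. Structure of contributing processes

The real corrections are given by Eq. (7) with one more parton. For the virtual corrections, we use the fact that $\langle Y\,{\rm out}|$ is an eigenstate of $H$. Projecting Eq. (3) on it gives the exact relation

$$
A\psi=f,\qquad f(Y)=(2\pi)^d\delta^d(P_Y)\,\frac{F(Y)}{s_Y+Q^2},\qquad F(Y)=e\,\varepsilon_\mu\langle Y\,{\rm out}|J^\mu(0)|0\rangle .
\tag{8}
$$

Here $P_Y$ is the total transverse momentum of $Y$ and $s_Y$ is its squared invariant mass. The function $F$ is the on-shell amplitude for a timelike current to produce $Y$ in the vacuum.

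The operator $A_0-1$ raises the particle number, so $A_0^{-1}=\sum_r(1-A_0)^r$ is a finite sum at any multiplicity. Expanding Eqs. (8) and (3) to one loop gives $A_0\psi_0=f_0$ and

$$
\psi_1=A_0^{-1}(f_1-A_1\psi_0),\qquad \mathcal M_1=A_0(S-1)\psi_1+A_1(S-1)\psi_0 .
\tag{9}
$$

In $A_1$ exactly one component differs from a tree splitting, and there are two possibilities. We write $A_1=A_{\rm loop}+\mathcal T$.

1. The operator $A_{\rm loop}$ is Eq. (6) with one factor replaced by the one-loop splitting amplitude ${\rm Sp}_1$.
2. The operator $\mathcal T$ has one tree component with two incoming partons:

$$
(\mathcal T\Phi)(X)=\sum_{X=J_1\cup\dots\cup J_n}\sum_{ab}\int\frac{d\xi\,d^dl}{2\xi(1-\xi)(2\pi)^{d+1}}\,t(ab\to J_1)\prod_{r\ge2}{\rm Sp}_0(c_r\to J_r)\,\Phi(a,b,c_2,\dots).
\tag{10}
$$

The pair $ab$ has the total minus and transverse momentum of $J_1$. Its internal variables are $\xi=z_a/(z_a+z_b)$ and $l=(1-\xi)p_a-\xi p_b$. The function $t$ is the sum of the connected tree graphs in Eq. (5), evaluated in the frame where the pair has $z=1$ and no transverse momentum.

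Equation (9) contains every one-loop graph. Closed quark loops that cross the shock wave arise from the sum over the species $a,b$.

### B. Amplitudes of the vacuum theory

For a set $Y$ of particles we define

$$
\mathbf I_Y=\frac{\alpha_s}{4\pi}\bigg[\frac{c_\epsilon}{\epsilon^2}\sum_{i\ne j}T_i\cdot T_j\Big(\frac{\mu^2}{-v_{ij}^2-i0}\Big)^{\epsilon}+\frac{N_\epsilon}{\epsilon}\sum_i\chi_i\bigg],\qquad \chi_i=2C_i\ln z_i-\gamma_i .
\tag{11}
$$

The sums run over partons, and pairs are ordered. The constants are listed in Appendix A.

The poles of a renormalized one-loop amplitude are those of

$$
\frac{\alpha_s}{4\pi}\Big[\frac1{\epsilon^2}\sum_{i\neq j}T_i\cdot T_j\Big(\frac{\mu^2}{-s_{ij}-i0}\Big)^\epsilon-\frac1\epsilon\sum_i\gamma_i\Big]
$$

acting on the tree amplitude [21]. Inserting $s_{ij}=z_iz_jv_{ij}^2$ and $\sum_{j\ne i}T_j=-T_i$ shows that $\mathbf I_Y$ has the same poles.

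In a collinear limit, $v_{ij}\to v_{cj}$ for $i\in J$ and $j\notin J$, so these pairs combine into the terms for the parent $c$. It follows, in agreement with Ref. [22], that

$$
F_1=\mathbf I_YF_0+F^{\rm fin},\qquad {\rm Sp}_1=\mathbf I_J\,{\rm Sp}_0-{\rm Sp}_0\,\mathbf I_c+{\rm Sp}^{\rm fin}
\tag{12}
$$

define finite functions $F^{\rm fin}$ and ${\rm Sp}^{\rm fin}$. We write $f^{\rm fin}$ and $A^{\rm fin}$ for $f_1$ and $A_{\rm loop}$ with these functions inserted. Section V C shows that the cutoff $z_0$ can be removed from $F_1$ and ${\rm Sp}_1$, so the standard dimensionally regularized amplitudes apply.

We also need the integral of the squared tree splitting amplitude of a parton $c$. For any function $\phi$, the splitting functions in Appendix A give

$$
\sum_{ab}\int\frac{d\xi\,d^dl\ \phi(l^2)}{2\xi(1-\xi)(2\pi)^{d+1}}\,{\rm Sp}_0^\dagger\,{\rm Sp}_0(c\to ab)=\frac{\alpha_s}{2\pi}\Big(\chi_c-\epsilon\gamma'_c+2C_c\ln\frac1{z_0}\Big)\int[dl]\frac{\phi(l^2)}{l^2},
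\tag{13}
$$

up to $O(\epsilon^2)$ in the bracket. The measure $[dl]$ is defined in Appendix B. The last integral is $-N_\epsilon/\epsilon$ for $\phi=\theta(\mu-|l|)$ and $+N_\epsilon/\epsilon$ for $\phi=\theta(|l|-\mu)$.

### C. Couplings of slow gluons

Soft and rapidity divergences both come from a gluon with $z\to0$, which we call slow. Let it have transverse momentum $k$ and energy $\omega=k^2/z$. Let $h$ be the Hamiltonian of all the other particles. The terms of $H$ that involve the slow gluon are

$$
\int d\Gamma\Big[\omega\,b^\dagger b+b^\dagger\!\cdot V+V^\dagger\!\cdot b+\frac{4g^2}{z}\rho^\dagger\rho\Big],\qquad V=2g\Big(\frac kz\rho-j\Big).
\tag{14}
$$

The operator $b^\dagger$ creates the gluon, and the last term is instantaneous exchange. The operators $\rho$ and $j$ are the minus and transverse components of the color current of the other particles, with spin and seagull terms included in $j$. The explicit factors $1/z$ come from solving Gauss's law. Both $\rho$ and $j$ are regular at $z=0$, where $\rho=\sum_aT_ae^{-ik\cdot x_a}$.

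Conservation of the color current reads

$$
w\equiv[\rho,h]=2k\cdot j+z\,w',
\tag{15}
$$

where $w'$ comes from the plus component and is also regular. We use Eq. (15) only in graphs that become trees when the slow gluon is cut, where it is the classical continuity equation. The vertex can now be written as

$$
V=2g\Big[\frac{k}{k^2}(\omega\rho-w)+u\Big],\qquad u=\frac{k}{k^2}\,w-j .
\tag{16}
$$

Let $\langle X|$ denote the out state of $h$ with energy $E$, and let $G(E)=(E-h+i0)^{-1}$. The definition of $w$ gives

$$
\langle X|(\omega\rho-w)=\langle X|\rho\,(E+\omega-h),\qquad \langle X|(\omega\rho^\dagger-w^\dagger)=-\langle X|\rho^\dagger(E-\omega-h).
$$

Emission and absorption after the shock wave are therefore described by

$$
\langle X|V\,G(E+\omega)=2g\,\langle X|\Big[\frac k{k^2}\rho+u\,G(E+\omega)\Big],
\tag{17}
$$

$$
\langle X|V^\dagger G(E-\omega)=2g\,\langle X|\Big[-\frac k{k^2}\rho^\dagger+u^\dagger G(E-\omega)\Big].
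\tag{18}
$$

The tree wave function with a slow gluon is $\psi_g=(h+\omega+Q^2)^{-1}(\mathcal J_g-V\psi_0)$, where $\mathcal J_g$ is emission from the current vertex. Using $\omega\rho-w=(h+\omega+Q^2)\rho-\rho(h+Q^2)$, we find

$$
\psi_g=-2g\frac k{k^2}\rho\,\psi_0+\frac1{h+\omega+Q^2}\Big[\mathcal J_g+2g\frac k{k^2}\rho\,\mathcal J|0\rangle-2g\,u\,\psi_0\Big].
\tag{19}
$$

The first term in each of Eqs. (17)–(19) is the Weizsäcker-Williams field of the charges at the shock wave. To estimate the other terms, note that $u=O(1+|k|+z/|k|)$. The bracket in Eq. (19) obeys the same bound because $\mathcal J|0\rangle$ is a color singlet. For resolved $X$, an energy denominator that contains the slow gluon is of one of two kinds.

- **External.** The other particles are already those of $X$. For a gluon attached to parton $i$, the denominator at small $k$ is $\pm\kappa_i^2/z$, with $\kappa_i=k-zv_i$. Here $j\simeq v_i$ and $w\simeq2k\cdot v_i-zv_i^2$, so $uG(E+\omega)$ gives the factor $T_i(\kappa_i/\kappa_i^2-k/k^2)$. Its magnitude is $z|v_i|/(|k||\kappa_i|)$.
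- **Hard.** A resolved splitting has yet to occur, or the denominator contains $Q^2$. It then has the form $\Delta\pm\omega$, with $\Delta>0$ at $k=0$. The term is of order $\eta=z(1+|k|+z/|k|)/(z+k^2)$. The poles of the factors $(\Delta-\omega+i0)^{-1}$ all lie on one side of the $\omega$ contour, so the estimate also holds for integrals across them.

The singularities at $k=0$ are artifacts of Eq. (16). The original integrands are at most $O(z^{-2})$ there, so the disc $|k|<z^2$ can be dropped. We then have

$$
\int_{z^2<|k|<1}d^2k\ \eta\,\Big(\eta+\frac1{|k|}\Big)=O(\sqrt z).
\tag{20}
$$

For $|k|>1$ we have $\eta=O(z/|k|)$. The integrals in that region converge, apart from the ultraviolet logarithm subtracted in Sec. V A.

We will find that, after the transverse integrations, each slow gluon limit has the form $r(z)+O(z^{-1/2})$, where $zr(z)$ is linear in $\ln z$. We define the finite part

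$$
{\rm FP}\!\int=\lim_{\delta\to0}\Big[\int_{\text{all gluons have }z>\delta}-\int_\delta^1dz\,r(z)\Big].
\tag{21}
$$

This is a convergent integral with a subtraction in one variable. The functions $r(z)$ are given in Eqs. (26) and (35).

## IV. NLO contributions from real emissions

Consider a resolved state $X$ together with a slow gluon. The gluon is emitted either after the shock wave, as in Eq. (17), or before it, as in Eq. (19). The sum is

$$
\mathcal M_0(X+g)=2g\Big[\tilde{\mathcal E}(k)\mathcal M_0+\sum_iT_i\Big(\frac{\kappa_i}{\kappa_i^2}-\frac k{k^2}\Big)\mathcal M_0\Big]+O\Big(\eta+\sum_i\frac z{|\kappa_i|}\Big).
\tag{22}
$$

The Weizsäcker-Williams terms have been collected in the Fourier transform $\tilde{\mathcal E}$ of

$$
\mathcal E^\alpha(y)\mathcal M_0=A_0\sum_aK_a\big[T_a^\alpha S-U^{\alpha\beta}(y)\,S\,T_a^\beta\big]\psi_0,\qquad K_a=K(y-x_a).
\tag{23}
$$

Here $K$ is the transform of $k/k^2$, given in Appendix B. The terms without scattering cancel in Eq. (23).

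At small $k$, we have $\tilde{\mathcal E}\mathcal M_0=(k/k^2)\,T_X\mathcal M_0+O(1)$, where $T_X=\sum_iT_i$. The $O(1)$ part contributes $O(z\ln z)$ to the interference of the two terms in Eq. (22). The $O(\eta)$ terms are controlled by Eq. (20). The terms $z/|\kappa_i|$ are corrections to the collinear poles and are removed by the counterterm introduced below. The spectrum in $z$ is therefore

$$
\begin{aligned}
&\frac{\alpha_s}{\pi z}\bigg\{\int d^dy\,|\mathcal E\mathcal M_0|^2+\int[dk]\Big(\Big|\sum_iT_i\frac{\kappa_i}{\kappa_i^2}\mathcal M_0\Big|^2-\frac{|T_X\mathcal M_0|^2}{k^2}\Big)\bigg\}\\
&\qquad=\frac{\alpha_s}{\pi z}\bigg\{\int d^dy\,|\mathcal E\mathcal M_0|^2+\sum_{i\ne j}{\rm Re}\,\Lambda_{ij}(z)\ \mathcal M_0^\dagger\,T_i\cdot T_j\,\mathcal M_0\bigg\},
\end{aligned}
\tag{24}
$$

where

$$
\Lambda_{ij}(z)=\frac{c_\epsilon}{\epsilon}\Big(\frac{\mu^2}{-z^2v_{ij}^2-i0}\Big)^{\epsilon}.
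$$

We used Eq. (B3) and dropped scaleless integrals. A slow quark gives an integrable spectrum, because its vertex is smaller by a factor $\sqrt z$.

The only other singularities arise when two outgoing partons $a,b$ become collinear. The amplitude then tends to ${\rm Sp}_0(c\to ab)\mathcal M_0(X)$, where $X$ contains the parent $c$, with corrections that are regular at $l=0$. We define

$$
\sigma_R^{\rm fin}={\rm FP}\!\int d\Phi_{X'}\Big[|\mathcal M_0(X')|^2O(X')-\sum_{ab}\theta(\mu-|l|)\,|{\rm Sp}_0(c\to ab)\mathcal M_0(X)|^2\,O(X)\Big],
\tag{25}
$$

where $X'$ has $N+1$ partons.

By Eq. (13), the counterterm adds $(N_\epsilon/\epsilon)\sum_iC_i|\mathcal M_0|^2$ to the braces in Eq. (24). The $y$ integral there has the large distance pole $-|T_X\mathcal M_0|^2/\epsilon$. The poles cancel because $T_X^2=\sum_iC_i+\sum_{i\ne j}T_i\cdot T_j$. The subtraction term for Eq. (25) is thus

$$
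\begin{aligned}
r_R(z)=\frac{\alpha_s}{\pi z}\int d\Phi_X\,O\,\bigg\{&\int d^2y\Big[|\mathcal E\mathcal M_0|^2-\theta\Big(|y|-\frac{b_0}\mu\Big)\frac{|T_X\mathcal M_0|^2}{\pi y^2}\Big]\\
&+\sum_{i\ne j}\ln\frac{\mu^2}{z^2v_{ij}^2}\ \mathcal M_0^\dagger\,T_i\cdot T_j\,\mathcal M_0\bigg\}.
\end{aligned}
\tag{26}
$$

We now add back both subtractions in $d$ dimensions. The terms $C_i\ln z_0/\epsilon$ cancel between them, and $\int_0^1dz\,z^{-1-2\epsilon}=-1/(2\epsilon)$. The remaining poles assemble into the operator of Eq. (11):

$$
\begin{aligned}
\sigma_R=\sigma_R^{\rm fin}+\int d\Phi_X\,O\,\Big\{&\frac{\alpha_s}\pi\ln\frac1{z_0}\int d^dy\,|\mathcal E\mathcal M_0|^2-2\,{\rm Re}\,\mathcal M_0^\dagger\mathbf I_X\mathcal M_0\\
&+\frac{\alpha_s}{2\pi}\sum_i\gamma'_i\,|\mathcal M_0|^2\Big\}.
\end{aligned}
\tag{27}
$$

## V. NLO contributions from virtual graphs

By Eq. (9), we need $\mathcal T\Phi$ for $\Phi=S\psi_0$ and for $\Phi=\psi_0$. The second is the special case $U=1$ of the first, so we set $\Phi=S\psi_0$.

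### A. Ultraviolet divergences

At fixed $\xi$, the denominators in $t$ vanish on circles in the $l$ plane or at isolated points. On the circles, the $i0$ prescription defines the integral against the smooth function $\Phi$. The isolated points occur when two lines merge collinearly into an outgoing particle. The vertex vanishes linearly there, so the singularity is integrable. A divergence can only come from large $l$.

The momentum $l$ flows along the unique path from $a$ to $b$ in the tree. Each vertex on the path comes with at least one denominator of order $l^2$. Three-point vertices grow at most like $l$, and the other vertices do not grow. Hence $t=O(l^{-2})$ unless the path consists of a single three-point vertex. The same counting applies to $\psi_0$. The terms of order $1/l$ are

$$
t(ab\to J)\simeq-{\rm Sp}_0(c\to J)\,{\rm Sp}_0^\dagger(c\to ab),\qquad \Phi(a,b,\dots)\simeq-{\rm Sp}_0(c\to ab)\,\Phi(c,\dots).
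\tag{28}
$$

In the second relation, the Wilson lines of $a$ and $b$ have combined into that of $c$, because large $l$ means $x_a\to x_b$.

There are two other ways to get two factors of $1/l$. A pair created by the current can annihilate into a gluon, or a pair created by a gluon can annihilate into a photon. Both have the color factor ${\rm Tr}[t^\alpha\tilde U\tilde U^\dagger]$, which vanishes at coincident points. The only divergence is thus the logarithm from Eq. (28). We define

$$
\mathcal T^{\rm fin}\Phi={\rm FP}\Big[\mathcal T\Phi-A_0\sum_c\sum_{ab}\int\frac{d\xi\,d^2l\ \theta(|l|-\mu)}{2\xi(1-\xi)(2\pi)^3}\,{\rm Sp}_0^\dagger\,{\rm Sp}_0(c\to ab)\,\Phi\Big],
\tag{29}
$$

with the two terms combined under the integral.

Next consider the $\xi$ integral. Each vertex on the path passes a nonzero fraction to the final state, so only one line on the path can be slow at a time. A slow quark is integrable, as in Sec. IV, once its instantaneous and propagating parts are added. A slow gluon either crosses the shock wave or is exchanged after it.

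### B. Graphs with a gluon crossing the shock wave

We contract Eq. (18) with $S\psi_g$ from Eq. (19). The two Weizsäcker-Williams terms give

$$
\frac{\alpha_s}{\pi z}\,A_0\int d^dy\sum_{a,b}K_a\cdot K_b\ U^{\alpha\beta}(y)\,T_b^\alpha\,S\,T_a^\beta\,\psi_0 .
\tag{30}
$$

The hard remainders are of relative order $\sqrt z$ by Eq. (20).

Since $\psi_0$ is a singlet, $(k/k^2)\rho\psi_0$ is bounded at small $k$, and it stays bounded after $S$ acts. The external term in Eq. (18) is therefore of relative order $\int d^2k\,z/(|k||\kappa_i|)=O(z\ln z)$. These graphs have no soft divergence.

### C. Graphs with a gluon exchanged after the shock wave

From $\omega\rho-w=\rho(E-h)-(E-\omega-h)\rho$ we obtain

$$
G(E-\omega)\,V\,G(E)=2g\Big[\frac k{k^2}\big(G(E-\omega)\rho-\rho\,G(E)\big)+G(E-\omega)\,u\,G(E)\Big].
\tag{31}
$$

We multiply by $\langle X|V^\dagger$, using Eq. (18) in the first and third terms and Eq. (14) in the second. The second term contains $-4g^2\rho^\dagger\rho\,G(E)/z$, which cancels the instantaneous exchange.

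The other terms with $G(E)$ as their only resolvent are $4g^2(k\cdot j^\dagger\rho-\rho^\dagger k\cdot u)G(E)/k^2$. By Eq. (15),

$$
k\cdot j^\dagger\rho-\rho^\dagger k\cdot u=\tfrac12[h,\rho^\dagger\rho]-\tfrac z2(\rho^\dagger w'+w'^\dagger\rho).
$$

Since $\langle X|[h,\rho^\dagger\rho]\,G(E)=\langle X|\rho^\dagger\rho$, we arrive at

$$
\begin{aligned}
\langle X|\Big[V^\dagger G(E-\omega)V+\frac{4g^2}z\rho^\dagger\rho\Big]G(E)=4g^2\langle X|\Big\{&-\frac{\rho^\dagger\rho}{2k^2}+\frac{k\cdot u^\dagger}{k^2}G(E-\omega)\rho\\
&+u^\dagger G(E-\omega)\,u\,G(E)-\frac z{2k^2}(\rho^\dagger w'+w'^\dagger\rho)\,G(E)\Big\}.
\end{aligned}
\tag{32}
$$

The first term acts at the shock wave. We estimate the other three according to the time ordering, calling $G(E)$ external when the intermediate state consists of the particles of $X$.

- If all denominators are hard, the three terms are of order $\eta/|k|$, $|u|\eta$ and $z/k^2$. Their integral is $O(\sqrt z)$.
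- If $G(E-\omega)$ is external and $G(E)$ is hard, the third term integrates to $O(z\ln z)$. The opposite case cannot occur, because $G(E)$ acts earlier.
- In the remaining orderings, the gluon connects outgoing partons after all splittings. The splittings then give $A_0\Phi$, with relative corrections of order $\min(1,|k|+\omega)$. These corrections integrate to $O(\sqrt z)$.

The last case can be read off from the left side of Eq. (32) with eikonal couplings. Let $i$ emit and $j$ absorb. The denominators are $-\kappa_j^2/z$ and $(\kappa_i^2-\kappa_j^2)/z$. Adding the instantaneous term gives

$$
4g^2\,T_i\cdot T_j\,\frac{1-\kappa_i\cdot\kappa_j/\kappa_j^2}{\kappa_i^2-\kappa_j^2+i0}=-2g^2\,T_i\cdot T_j\,\frac1{\kappa_j^2}\Big[1+\frac{z^2v_{ij}^2}{2z\,\kappa_j\cdot v_{ij}-z^2v_{ij}^2-i0}\Big].
\tag{33}
$$

The last three terms in Eq. (32) therefore equal Eq. (33) plus $2g^2T_i\cdot T_j/k^2$. By Eq. (B2), their integral over $[dk]$ is $-2g^2T_i\cdot T_j\,\Lambda_{ij}(z)$. The exchange graphs thus behave as

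$$
-\frac{\alpha_s}{2\pi z}\bigg\{A_0\sum_{a\ne b}T_a\cdot T_b\int d^dy\,K_a\cdot K_b\ \Phi+{\sum_{i\ne j}}'\,T_i\cdot T_j\,\Lambda_{ij}(z)\,A_0\Phi\bigg\}.
\tag{34}
$$

The prime means that, in each term of Eq. (6), $i$ and $j$ belong to different sets $J_r$.

Equation (32) also holds when both ends of the gluon lie on the same tree, as they do in ${\rm Sp}_1$ and $F_1$. Its first term is then scaleless, because $\rho^\dagger\rho$ is polynomial in $k$ on a one-particle state and on $\mathcal J|0\rangle$. The soft term is proportional to $z^{-1-2\epsilon}$ and is integrable for $\epsilon<0$. The cutoff can therefore be removed from these amplitudes.

What remains are the dimensionally regularized light-cone gauge amplitudes. The on-shell amplitude $F_1$ is gauge independent, and the light-cone gauge amplitude ${\rm Sp}_1$ is the one that governs collinear factorization [22,23].

### D. The finite one-loop amplitude

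The subtraction term for Eq. (29) is the sum of Eqs. (30) and (34), minus the slow limit of the ultraviolet counterterm. The poles in Eq. (34) cancel by color conservation in each splitting. The pole in Eq. (30) cancels against the counterterm, because $U^{\alpha\beta}(x_a)T_a^\alpha ST_a^\beta=C_aS$. Using Appendix B, we find

$$
\begin{aligned}
r_V(z)=\frac{\alpha_s}{\pi z}\bigg\{&A_0\int d^2y\Big[\sum_{a,b}K_a\cdot K_b\,U^{\alpha\beta}(y)\,T_b^\alpha ST_a^\beta-\sum_aC_a\,\theta\Big(\frac{b_0}\mu-|y-x_a|\Big)K_a^2\,S\Big]\psi_0\\
&+\frac12A_0\sum_{a\ne b}T_a\cdot T_b\ln\frac{\mu^2x_{ab}^2}{b_0^2}\,\Phi-\frac12{\sum_{i\ne j}}'\,T_i\cdot T_j\ln\frac{\mu^2}{-z^2v_{ij}^2-i0}\,A_0\Phi\bigg\}.
\end{aligned}
\tag{35}
$$

Adding the subtractions back in $d$ dimensions gives

$$
\begin{aligned}
\mathcal T\Phi={}&\mathcal T^{\rm fin}\Phi+\frac{\alpha_s}{2\pi}\frac{N_\epsilon}\epsilon A_0\sum_c(\chi_c-\epsilon\gamma'_c)\Phi+\ln\frac1{z_0}\,A_0\mathcal K[U]\\
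&+\frac{\alpha_s}{4\pi}\frac{c_\epsilon}{\epsilon^2}{\sum_{i\ne j}}'\,T_i\cdot T_j\Big(\frac{\mu^2}{-v_{ij}^2-i0}\Big)^\epsilon A_0\Phi,
\end{aligned}
\tag{36}
$$

where

$$
\mathcal K[U]=\frac{\alpha_s}\pi\int d^dy\sum_{a,b}K_a\cdot K_b\Big[U^{\alpha\beta}(y)\,T_b^\alpha ST_a^\beta-\frac12T_a\cdot T_b\,S\Big]\psi_0 .
\tag{37}
$$

We have included the scaleless terms $a=b$ in the second part of Eq. (37).

By Eq. (12), $A_{\rm loop}$ supplies the pairs $i,j$ that belong to the same set. They complete the last term of Eq. (36) to the full sum in $\mathbf I_X$. With $B=A^{\rm fin}+\mathcal T^{\rm fin}$, we get

$$
A_1\Phi=\mathbf I_XA_0\Phi+A_0Z\Phi+\ln\frac1{z_0}\,A_0\mathcal K[U]+B\Phi,\qquad Z=\frac{\alpha_s}{4\pi}\sum_c\Big(\frac{N_\epsilon}\epsilon\chi_c-2\gamma'_c\Big).
\tag{38}
$$

We now insert Eq. (38) into Eq. (9). The operator $\mathbf I$ cancels between $f_1$ and $A_1\psi_0$, leaving

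$$
\psi_1=\psi^{\rm fin}-Z\psi_0-\ln\frac1{z_0}\,\mathcal K[1],\qquad \psi^{\rm fin}=A_0^{-1}\big(f^{\rm fin}-B\psi_0\big).
\tag{39}
$$

The denominators of $\psi_1$ are at least $Q^2$. The collinear singularities of the separate terms therefore cancel in $\psi^{\rm fin}$, and $S$ can be applied to it in four dimensions.

The operator $Z$ depends only on the species and fractions of the partons, so it commutes with $S$ and drops out of $\mathcal M_1$. The result is

$$
\mathcal M_1=\mathbf I_X\mathcal M_0+\ln\frac1{z_0}\,A_0\big(\mathcal K[U]-S\mathcal K[1]\big)+\mathcal M^{\rm fin},
\tag{40}
$$

$$
\mathcal M^{\rm fin}=A_0(S-1)\psi^{\rm fin}+B(S-1)\psi_0 .
\tag{41}
$$

*Equations (40) and (41) give the one-loop shock wave amplitude for any number of partons and photons.*

## VI. Constructing the jet cross-section

We add the interference of Eq. (40) with $\mathcal M_0$ to Eq. (27). The operator $\mathbf I_X$ cancels, and the full $O(\alpha_s)$ correction is

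$$
\sigma_1=\sigma^{\rm fin}+\ln\frac1{z_0}\int d\Phi_X\,O\,\Big\{\frac{\alpha_s}\pi\int d^dy\,|\mathcal E\mathcal M_0|^2+2\,{\rm Re}\,\mathcal M_0^\dagger A_0\big(\mathcal K[U]-S\mathcal K[1]\big)\Big\},
\tag{42}
$$

$$
\sigma^{\rm fin}=\sigma_R^{\rm fin}+\int d\Phi_X\,O\,\Big\{2\,{\rm Re}\,\mathcal M_0^\dagger\mathcal M^{\rm fin}+\frac{\alpha_s}{2\pi}\sum_i\gamma'_i\,|\mathcal M_0|^2\Big\}.
\tag{43}
$$

The jet algorithm enters only through $O$, so its radius is kept exactly.

The terms proportional to $z^{-1-2\epsilon}$ cancel between real and virtual graphs at each $z$. They are the only terms sensitive to the order of the limits $z_0\to0$ and $\epsilon\to0$. Thus $z_0$ is the same cutoff as in Refs. [6,8,12].

A single photon can also be isolated with a fixed cone. We then include quark-photon pairs in the counterterm of Eq. (25). Their splitting function is $e_q^2[(1+(1-\xi)^2)/\xi-\epsilon\xi]$, and the transverse integral is $-N_\epsilon/\epsilon$. The pole is absorbed in the $\overline{\rm MS}$ fragmentation function $D_{\gamma/i}$, and Eq. (43) acquires the term

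$$
\int d\Phi_{X'}\,|\mathcal M_0(X')|^2\sum_i\int_0^1d\xi\,\Big[D_{\gamma/i}(\xi,\mu)+\frac{\alpha_{\rm em}e_i^2}{2\pi}\,\xi\Big]\,O .
\tag{44}
$$

Here $X'$ consists of $N+1$ partons. In $O$, parton $i$ is replaced by a photon with fraction $\xi$ and a collinear remnant.

We end with a comment on soft gluons. For $k\sim z$, Eq. (22) reduces to the usual eikonal factor $2g\sum_iT_i\kappa_i/\kappa_i^2$ acting on $\mathcal M_0$. For a quark pair, $T_q\cdot T_{\bar q}=-C_F+(N_c/2)P_8$, where $P_8$ projects on the octet. The quadrupole minus double dipole term that Ref. [12] describes as a violation of soft factorization is this octet projection. The soft gluon theorem holds in its usual color matrix form.

## VII. High energy leading log resummation

Let $L_x^\alpha$ and $R_x^\alpha$ be the derivatives that insert a color generator after and before the Wilson line at $x$. The JIMWLK Hamiltonian is [3,16]

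$$
\mathcal H=\frac{\alpha_s}\pi\int_{y,x,x'}K(y-x)\cdot K(y-x')\Big[U^{\alpha\beta}(y)L_x^\alpha R_{x'}^\beta-\frac12L_x^\alpha L_{x'}^\alpha-\frac12R_x^\alpha R_{x'}^\alpha\Big].
\tag{45}
$$

The amplitude $\mathcal M_0$ depends on the background only through $S$. Comparing with Eq. (37), we see that $\mathcal H\mathcal M_0=A_0(\mathcal K[U]-S\mathcal K[1])$.

Now apply $\mathcal H$ to $|\mathcal M_0|^2$. We have $L\mathcal M_0^*=-(L\mathcal M_0)^*$, and likewise for $R$. Since $U$ is orthogonal, the terms with one derivative on each factor form the square of Eq. (23):

$$
\mathcal H|\mathcal M_0|^2=2\,{\rm Re}\,\mathcal M_0^\dagger\,\mathcal H\mathcal M_0+\frac{\alpha_s}\pi\int d^dy\,|\mathcal E\mathcal M_0|^2 .
\tag{46}
$$

This is the expression in braces in Eq. (42).

It is finite at $\epsilon=0$. At $y\to x$ the singularity cancels because $L_x=U(x)R_x$. At large $y$ it cancels because $|\mathcal M_0|^2$ is invariant under global left and right color rotations. We conclude that

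$$
\sigma_1=\ln\frac{z_f}{z_0}\,\mathcal H\sigma_0+\sigma_{\rm imp}(z_f),\qquad \sigma_{\rm imp}(z_f)=\sigma^{\rm fin}+\ln\frac1{z_f}\,\mathcal H\sigma_0 .
\tag{47}
$$

Since $\mathcal H$ is Hermitian, the first term is absorbed in $W_{z_f}=[1+\ln(z_f/z_0)\mathcal H]W_{z_0}$. This proves Eq. (1), with the same weight functional for every final state.

## VIII. Photon+dijet and trijet production

Both processes need three one-loop amplitudes. The first is the quark form factor,

$$
F_1/F_0=\frac{\alpha_sC_F}{4\pi}N_\epsilon\Big(\frac{\mu^2}{-s-i0}\Big)^\epsilon\Big(-\frac2{\epsilon^2}-\frac3\epsilon-8\Big)+O(\epsilon).
$$

With $L=\ln[\mu^2/(-s-i0)]$ and $\lambda=\ln(z_qz_{\bar q})$, Eq. (12) gives

$$
F^{\rm fin}(q\bar q)=\frac{\alpha_sC_F}{4\pi}\big[\lambda^2+(2\lambda-3)L+\pi^2-8\big]F_0 .
\tag{48}
$$

The second is the splitting $q\to qg$ [23]. Let $s$ be the squared mass of the pair and $\zeta=z_q/(z_q+z_g)$. Let $\delta_h=1$ for equal helicities and $\delta_h=0$ otherwise. With $\mathsf F(x)={}_2F_1(1,-\epsilon;1-\epsilon;x)$, and up to $O(\epsilon)$,

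$$
\begin{aligned}
\frac{{\rm Sp}_1}{{\rm Sp}_0}=\frac{\alpha_s}{4\pi}\bigg\{N_\epsilon e^{\epsilon L}\Big[&-\frac{C_A}{\epsilon^2}\mathsf F\Big(\frac\zeta{\zeta-1}\Big)+\frac{C_A-2C_F}{\epsilon^2}\Big(\mathsf F\Big(1-\frac1\zeta\Big)-1\Big)\\
&+(C_A-C_F)(1-\zeta)\delta_h\Big]-\frac{\gamma_g}\epsilon\bigg\}.
\end{aligned}
$$

Subtracting as in Eq. (12) leaves

$$
\begin{aligned}
\frac{{\rm Sp}^{\rm fin}}{{\rm Sp}_0}=\frac{\alpha_s}{4\pi}\bigg\{&C_A\Big[L\ln\big(z_qz_g(1-\zeta)\big)+\frac12\ln^2(z_qz_g)+{\rm Li}_2\Big(\frac\zeta{\zeta-1}\Big)+\frac{\pi^2}2\Big]\\
&-(C_A-2C_F)\Big[L\ln\zeta+{\rm Li}_2\Big(1-\frac1\zeta\Big)\Big]+(C_A-C_F)(1-\zeta)\delta_h\bigg\}.
\end{aligned}
\tag{49}
$$

Setting $C_A=0$ gives the splitting $q\to q\gamma$.

The third is the one-loop amplitude for $\gamma^*\to q\bar qg$. Its full tensor structure is given in closed form in Eqs. (2.11)–(2.24) and (2.37) of Ref. [24]. The amplitude for $\gamma^*\to q\bar q\gamma$ follows by dropping the $N_c$ and $\beta_0$ terms, and replacing $1/N_c\to-2C_F$ and $gt^\alpha\to ee_q$.

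For $X=q\bar q\gamma$ or $q\bar qg$, write $\mathcal S={\rm Sp}(q\to qV)+{\rm Sp}(\bar q\to\bar qV)$, where $V$ is the photon or the gluon. Equations (39) and (41) become

$$
\begin{aligned}
\psi^{\rm fin}_{q\bar q}&=f^{\rm fin}_{q\bar q}-(\mathcal T^{\rm fin}\psi_0)_{q\bar q},\\
\psi^{\rm fin}_X&=f^{\rm fin}_X-(\mathcal T^{\rm fin}\psi_0)_X-\mathcal S^{\rm fin}\psi_{0,q\bar q}-\mathcal S_0\,\psi^{\rm fin}_{q\bar q},\\
\mathcal M^{\rm fin}&=(S-1)\psi^{\rm fin}_X+\mathcal S_0(S-1)\psi^{\rm fin}_{q\bar q}+\mathcal S^{\rm fin}(S-1)\psi_{0,q\bar q}+\mathcal T^{\rm fin}(S-1)\psi_0 .
\end{aligned}
\tag{50}
$$

The components $g$, $g\gamma$ and $gg$ of $\psi$ vanish by color conservation or charge conjugation.

For photon+dijet production, Table I lists all the terms in $\mathcal TS\psi_0$. Its entries follow from Eq. (10) by enumerating the partitions of $q\bar q\gamma$.

| State at the shock wave | Two-body tree | Wilson lines | In Ref. [12] |
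|---|---|---|---|
| $q\bar q$, $q\bar q\gamma$ | exchange, $q\bar q\to q\bar q(\gamma)$ | $t^\alpha\tilde U_1\tilde U_2^\dagger t^\alpha$ | yes |
| $q\bar qg$, $q\bar qg\gamma$ | $qg\to q(\gamma)$, and $q\leftrightarrow\bar q$ | $U^{\alpha\beta}t^\alpha\tilde U_1t^\beta\tilde U_2^\dagger$, and $q\leftrightarrow\bar q$ | yes |
| $q\bar q$, $q\bar q\gamma$ | annihilation, $q\bar q\to q'\bar q'(\gamma)$ | $t^\alpha\,{\rm Tr}[t^\alpha\tilde U_1\tilde U_2^\dagger]$ | no |
| $q\bar qg$ | $q\bar q\to\gamma$, with $g\to q'\bar q'$ | $U^{\alpha\beta}t^\alpha\,{\rm Tr}[\tilde U_1t^\beta\tilde U_2^\dagger]$ | no |
| $q\bar qq\bar q$ | $q\bar q\to\gamma$, open line | $\tilde U_1t^\alpha\tilde U_4^\dagger\tilde U_3t^\alpha\tilde U_2^\dagger$ | no |
| $q\bar qq'\bar q'$ | $q\bar q\to\gamma$, closed loop | $\tilde U_1t^\alpha\tilde U_2^\dagger\,{\rm Tr}[\tilde U_3t^\alpha\tilde U_4^\dagger]$ | no |

*Table I. Two-body contributions to the one-loop photon+dijet amplitude.*

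The last four rows are of order $e^2g^2$, like the first two. They have no rapidity logarithm, so the JIMWLK check in Ref. [12] could not reveal their absence.

To see that they do not cancel, consider the part of the last row in which the pair $(3,4)$ couples to both photons. Its flavor factor is $\sum_fe_f^2$, which survives for three light flavors. No other term has this factor together with four independent Wilson line positions. Its kernel is the four-quark component of $\psi_0$, folded with the $q\bar q$ wave function of the real photon.

For $x_1\to x_2$, Eq. (28) factorizes this kernel into the $g\to q\bar q$ wave function and $\psi_0(q\bar qg)$. For $z_1+z_2\to0$, Eq. (19) reduces the latter to $(K_3-K_4)\psi_0(q\bar q)$. Now take equal helicities for the two photons, and let the outgoing photon have small transverse momentum. The remaining integral is proportional to

$$
\int_0^1dz\,[z^2+(1-z)^2]\,\frac{\bar Q\,\mathrm K_1(\bar Q|x_{34}|)}{|x_{34}|},\qquad \bar Q^2=z(1-z)Q^2,
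$$

where $\mathrm K_1$ is the modified Bessel function. This is positive, so the kernel does not vanish.

The Fierz identity gives

$$
\tilde U_1t^\alpha\tilde U_2^\dagger\,{\rm Tr}[\tilde U_3t^\alpha\tilde U_4^\dagger]=\frac12\tilde U_1\tilde U_4^\dagger\tilde U_3\tilde U_2^\dagger-\frac1{2N_c}\tilde U_1\tilde U_2^\dagger\,{\rm Tr}[\tilde U_3\tilde U_4^\dagger].
\tag{51}
$$

The interference of the first term with $\mathcal M_0$ involves the sextupole ${\rm Tr}[\tilde U_1\tilde U_4^\dagger\tilde U_3\tilde U_2^\dagger\tilde U_{2'}\tilde U_{1'}^\dagger]$. This operator lies outside the basis of dipoles, quadrupoles and their products used in Ref. [12].

## IX. Summary and outlook

We have derived the NLO impact factor for any number of jets and isolated photons in DIS on a shock wave. The cross-section is given by Eq. (1), with

$$
\boxed{\begin{aligned}
\sigma_{\rm imp}(z_f)={}&\sigma_R^{\rm fin}+\ln\frac1{z_f}\,\mathcal H\sigma_0+\frac{\alpha_s}{2\pi}\int d\Phi_X\,O\sum_i\gamma'_i\,|\mathcal M_0|^2\\
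&+2\,{\rm Re}\int d\Phi_X\,O\,\mathcal M_0^\dagger\Big[A_0(S-1)A_0^{-1}\big(f^{\rm fin}-B\psi_0\big)+B(S-1)\psi_0\Big].
\end{aligned}}
\tag{52}
$$

The real term is defined by Eqs. (25) and (26). The operator $B=A^{\rm fin}+\mathcal T^{\rm fin}$ is defined by Eqs. (12), (29) and (35). Every term is finite in four dimensions.

The only loop inputs are the decay amplitudes of a timelike current and the timelike splitting amplitudes. For photon+dijet and trijet production these are known in closed form, as described in Sec. VIII. At higher multiplicity they are standard objects of collinear perturbative QCD. Everything else is an integral over tree amplitudes and Wilson lines.

Numerical evaluation is the natural next step. For photon+dijet production it will need the sextupole correlator. Equation (52) is a fixed order result, and nearly balanced final states will require Sudakov resummation, as dijets do [9]. We have used a cutoff on the projectile's longitudinal momentum. A conversion of such results to target rapidity is described in Ref. [25].

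## Appendix A: Notations and conventions

We write $T_i$ for the color generator of parton $i$, and $C_i=T_i^2$. Greek superscripts are adjoint indices, and $\tilde U^\dagger t^\alpha\tilde U=U^{\alpha\beta}t^\beta$. The constants are

$$
\gamma_q=\tfrac32C_F,\quad \gamma_g=\tfrac{11}6C_A-\tfrac13n_f,\quad \gamma'_q=\tfrac12C_F,\quad \gamma'_g=\tfrac16n_f,
$$

$$
N_\epsilon=\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)},\quad c_\epsilon=e^{\gamma_E\epsilon}\Gamma(1-\epsilon)\Gamma(1+2\epsilon),\quad b_0=2e^{-\gamma_E}.
$$

Equation (13) follows by integrating the splitting functions

$$
P_q=C_F\Big[\frac{1+(1-\xi)^2}\xi-\epsilon\xi\Big],\qquad P_g=C_A\Big[\frac\xi{1-\xi}+\frac{1-\xi}\xi+\xi(1-\xi)\Big]+\frac{n_f}2\Big[1-\frac{2\xi(1-\xi)}{1-\epsilon}\Big],
$$

with each gluon fraction larger than $z_0$. The factor for identical gluons is included in $P_g$.

Tree graphs follow from the light-front rules of Ref. [18]. For a quark $a$ turning into a quark $b$ and a gluon with velocity $v$ and polarization $\varepsilon$, the vertex is

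$$
2g\,t^\alpha\sqrt{z_az_b}\times\begin{cases}\varepsilon^*\cdot(v-v_b)&\text{equal helicities},\\ \varepsilon^*\cdot(v-v_a)&\text{opposite helicities}.\end{cases}
\tag{A1}
$$

The amplitude ${\rm Sp}_0$ for this splitting is the vertex divided by the squared mass of the outgoing pair.

## Appendix B: Constituent integrals

We define $[dk]=(\mu^2e^{\gamma_E})^\epsilon d^dk/\pi^{d/2}$, so that $4g^2d\Gamma=(\alpha_s/\pi)(dz/z)[dk]$. The kernel

$$
K(x)=\Big(\frac{\mu^2e^{\gamma_E}}4\Big)^{\epsilon/2}\frac{\Gamma(1-\epsilon)}{\pi^{d/4}}\frac x{|x|^d}
$$

reduces to $x/(\sqrt\pi x^2)$ at $d=2$. It satisfies

$$
\int d^dy\,K_a\cdot K_b=\int[dk]\frac{e^{ik\cdot x_{ab}}}{k^2}=-\frac1\epsilon-\ln\frac{\mu^2x_{ab}^2}{b_0^2}+O(\epsilon).
\tag{B1}
$$

The integral of $K^2$ is $1/\epsilon+O(\epsilon)$ over $|x|<b_0/\mu$, and the opposite over the complement.

For the virtual soft integral, set $n=zv_{ij}$. We use $1/(ab)=\int_0^\infty d\tau\,(a+\tau b)^{-2}$ and find

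$$
\begin{aligned}
\int\frac{[d\kappa]\ n^2}{\kappa^2(2\kappa\cdot n-n^2-i0)}&=-\Gamma(1+\epsilon)\Big(\frac{\mu^2e^{\gamma_E}}{-n^2-i0}\Big)^\epsilon\int_0^\infty\frac{d\tau}{[\tau(1+\tau)]^{1+\epsilon}}\\
&=-\Gamma(-\epsilon)\Gamma(1+2\epsilon)\Big(\frac{\mu^2e^{\gamma_E}}{-n^2-i0}\Big)^\epsilon=\Lambda_{ij}(z).
\end{aligned}
\tag{B2}
$$

For the real one, $2\kappa_i\cdot\kappa_j=\kappa_i^2+\kappa_j^2-n^2$ gives

$$
\int[dk]\frac{\kappa_i\cdot\kappa_j}{\kappa_i^2\kappa_j^2}=\frac1\epsilon\,\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}\Big(\frac{\mu^2e^{\gamma_E}}{n^2}\Big)^\epsilon={\rm Re}\,\Lambda_{ij}(z).
\tag{B3}
$$

The last step is exact in $\epsilon$ and follows from the reflection formula for $\Gamma$.

## Appendix C: The one-loop wave function of a longitudinal photon

We evaluate Eq. (39) for a $q\bar q$ pair with fractions $z$ and $\bar z=1-z$ and squared mass $s$. Let $D=s+Q^2$, so that $\psi_0\propto\sqrt{z\bar z}/D$. We quote contributions to $\mathcal T^{\rm fin}\psi_0$ in units of $(\alpha_sC_F/2\pi)\psi_0$. Annihilation does not contribute for a singlet.

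A gluon emitted and absorbed by the quark gives

$$
{\rm FP}\!\int_0^1d\xi\,\frac{1+(1-\xi)^2}\xi\ln\frac{\mu^2}{z\xi(1-\xi)D}=\Big(2\ln z-\frac32\Big)\ln\frac{\mu^2}D-\ln^2z+\frac32\ln z+\frac{\pi^2}3-3 .
\tag{C1}
$$

The finite part refers to the gluon fraction $z_g=z\xi$.

Next let the antiquark emit the gluon and the quark absorb it. The pair is created with fractions $z'=z-z_g$ and $\bar z'=1-z'$, relative momentum $P'$, and squared mass $s'=P'^2/(z'\bar z')$. The three-parton state has squared mass $s+\Delta$, where $\Delta=z(P'-z'v_q)^2/(z'z_g)$. Summing Eq. (A1) over helicities gives the numerator

$$
\mathcal N=\frac14\Big[\frac{(a+\bar a)\Delta+\bar a(s-s')}{z_g}-\frac{s'}{z'\bar z'}-\frac s{z\bar z}\Big],\qquad a=\frac z{z'}+\frac{z'}z,\quad \bar a=\frac{\bar z}{\bar z'}+\frac{\bar z'}{\bar z}.
$$

We have dropped terms that vanish in the angular integral. The crossing, exchange and instantaneous graphs sum to

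$$
\begin{aligned}
&-2\,{\rm FP}\!\int_0^z\frac{dz_g}{z_g}\int\frac{d^2P'}\pi\frac D{s'+Q^2}\Big[\frac{\mathcal N}{\Delta(\Delta+D)}+\frac{1/z_g-\mathcal N/\Delta}{s-s'+i0}\Big]\\
&\qquad=-2\,{\rm FP}\!\int_0^z\frac{dz_g}{z_g}\big[I(Q^2)-I(-s-i0)\big],
\end{aligned}
\tag{C2}
$$

where partial fractions have been used and

$$
I(Q^2)=\int\frac{[dP']}{s'+Q^2}\Big[\frac1{z_g}-\frac{\mathcal N}{\Delta+s+Q^2}\Big].
$$

Define $R=(z\bar z+z'\bar z')/(4z\bar z)$ and $\nu=(z_g/4)(\bar z'/z+z'/\bar z)$. The numerator can be rewritten as

$$
\mathcal N=\frac{a+\bar a}{4z_g}(\Delta+D)-\frac{Rz}{z'z_g}(s'+Q^2)-\frac R{z_gz'\bar z'}\big(Q^2z'\bar z+sz\bar z'\big).
$$

The only integral with two denominators is

$$
\int\frac{d^2P'/\pi}{(s'+Q^2)(\Delta+D)}=\frac{z_gz'\bar z'}{Q^2z'\bar z+sz\bar z'}\ln\frac{Dz\bar z'}{Q^2z_g}.
$$

We obtain

$$
I(Q^2)=R\Big(\frac1\epsilon+\ln\frac{\mu^2z^2\bar z'}{z'z_g^2Q^2}\Big)-\nu\Big(\frac1\epsilon+\ln\frac{\mu^2}{z'\bar z'Q^2}\Big),\qquad R-\nu=\frac12-\frac{z_g\bar z'}{2z}.
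$$

Equation (C2) and its image under $z\leftrightarrow\bar z$ therefore sum to $(\frac32-\lambda)\ln[(-s-i0)/Q^2]$, with $\lambda=\ln(z\bar z)$. At small $z_g$, the sum of all the integrands is $(2/z_g)\ln[\mu^4Q^2/(z_g^2D^2(-s-i0))]$. This agrees with Eq. (35) at $U=1$.

We subtract these contributions from Eq. (48). The logarithms of $-s$ cancel, as they must, and

$$
\frac{\psi^{\rm fin}}{\psi_0}=\frac{\alpha_sC_F}{2\pi}\Big\{\Big(\frac32-\lambda\Big)\ln\frac{\mu^2Q^2}{z\bar zD^2}+\frac12\ln^2\frac z{\bar z}-\frac{\pi^2}6+2\Big\}.
$$

The other two terms in Eq. (39) are

$$
-Z=\frac{\alpha_sC_F}{2\pi}\Big[\frac{3/2-\lambda}\epsilon+1\Big],\qquad \mathcal K[1]=\frac{\alpha_sC_F}\pi\Big[\frac1\epsilon+\ln\frac{\mu^2Q^2}{z\bar zD^2}\Big]\psi_0 .
$$

The total is

$$
\frac{\psi_1}{\psi_0}=\frac{\alpha_sC_F}{2\pi}\Big\{\Big(\frac32+\ln\frac{z_0^2}{z\bar z}\Big)\Big[\frac1\epsilon+\ln\frac{\mu^2Q^2}{z\bar zD^2}\Big]+\frac12\ln^2\frac z{\bar z}-\frac{\pi^2}6+3\Big\}.
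\tag{C3}
$$

This is the result that Beuf obtained by direct computation [6], including the constant.
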